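\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lema}[dfn]{Lemma}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{coro}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\h}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\mathbf e}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Unitary processes with stationary and independent increments:\\
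sharp conditions for a Hudson-Parthasarathy representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the expectation semigroups which force a unitary process with stationary and independent increments to be a Hudson-Parthasarathy flow. They are exactly those whose generator is a bounded perturbation of a skew-adjoint operator. No Gaussian condition is imposed. Up to multiplicity, the semigroups which force the process to live on a Fock space are exactly the invertible ones.
\end{abstract}

\section{Introduction}

For suitable coefficients in an initial Hilbert space $\h$, the quantum stochastic differential equation (qsde) of Hudson and Parthasarathy \cite{hp},
\begin{equation}\label{qsde}
dU_t=\sum_{\mu,\nu\ge0}U_tL^\mu_\nu\,\Lambda^\nu_\mu(dt),\qquad U_0=1,
\end{equation}
has a unitary solution on $\h\ot\Gamma$, where $\Gamma$ is the symmetric Fock space over $L^2(\mathbb R_+,\kk)$. The increments $U_s^*U_t$ of this Hudson-Parthasarathy (HP) flow are stationary and independent in the vacuum state. Conversely, a weakly continuous unitary process with such increments has an expectation semigroup $T_t=e^{tG}$ on $\h$. One asks which conditions on $T$ make the process an HP flow.

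If the process is already an adapted cocycle on Fock space, Hudson and Lindsay \cite{hl} showed that norm continuity of $T$ suffices, and Journ\'e \cite{jo} showed that strong continuity does not. See \cite{lw,li2} for later developments.

If the Fock space has to be constructed, the problem was solved by Sch\"urmann \cite{sch} for finite dimensional $\h$. Sahu, Sch\"urmann and Sinha \cite{sss} treated infinite dimensional $\h$ under two hypotheses: norm continuity of $T$, and a Gaussian condition which excludes Poisson terms. Sahu and Sinha \cite{ss} kept the Gaussian condition and replaced norm continuity by weak continuity together with domain hypotheses. Non-stationary Gaussian processes are studied in \cite{jss}. For classical Brownian motions in the unitary group, Tsirelson \cite{ts} proved that strong continuity alone makes the underlying noise white.

In this article we assume only weak continuity and minimality. For a contraction semigroup $T$ with generator $G$ we prove the following (Theorem \ref{main}).
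\begin{description}
\item[(a)] All processes with expectation semigroup $T$ are HP flows if and only if $G=iH-\frac12B$ with $H$ self-adjoint, possibly unbounded, and $B\ge0$ bounded.
\item[(b)] All processes whose expectation semigroup is a multiple $T\ot1$ of $T$ are cocycles on Fock space if and only if the operators $T_t$ are invertible.
\item[(c)] Every $T$ is the expectation semigroup of a unitary cocycle on Fock space.
\end{description}
Part (a) removes the Gaussian condition from the theorem of \cite{sss} and replaces norm continuity by the optimal hypothesis. We also show that the Gaussian condition of \cite{sss,ss} by itself implies norm continuity, so that (a) contains the main theorems of both papers (Corollary \ref{gauss}). In (b) we do not know whether the passage to multiples is needed.

Several of our tools are borrowed. Recognizing Fock space by counting excited time intervals goes back to Tsirelson \cite{ts} and Liebscher \cite{lie}; see also \cite{blm}. The differentiation in Section 6 follows the method described by Lindsay \cite{li2}. The constructions in Section 7 use Davies' minimal solution \cite{da}, the stop-time integrals of Parthasarathy and Sinha \cite{ps,bs}, and Arveson's product system of an $E_0$-semigroup \cite{ar}. They are related to Skeide's dilations \cite{sk}, where the noise need not be Fock but the cocycle is not required to be adapted.

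\section{Notation and Preliminaries}

Hilbert spaces are complex and separable, and inner products are linear in the second variable. Operators are ampliated without comment, and $\la v|$ denotes the partial inner product with $v$. For $A\in\B(\h\ot\mathcal H)$ we define $A(u,v)\in\B(\mathcal H)$ and $A[\xi,\eta]\in\B(\h)$ by
\[
\la\xi,A(u,v)\eta\ra=\la u,A[\xi,\eta]v\ra=\la u\ot\xi,A\,v\ot\eta\ra .
\]

Contraction semigroups are assumed to be strongly continuous; for their general theory see \cite{en}. If $T_t$ is bounded below for one $t>0$, then it is bounded below for all $t$, uniformly on bounded intervals. We call $T$ \emph{invertible} if $T$ and $T^*$ are both bounded below. Its generator $G$ then generates a group.

Completing $\D(G)$ with respect to the form $-2\re\la v,Gv\ra$ gives a Hilbert space $\kk_G$ and the \emph{defect map} $\Delta_G:\D(G)\to\kk_G$. This map is continuous in the graph norm, and
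\begin{equation}\label{defect}
\|\Delta_Gv\|^2=-2\re\la v,Gv\ra,\qquad \|v\|^2-\|T_tv\|^2=\int_0^t\|\Delta_GT_sv\|^2ds .
\end{equation}

\begin{lema}\label{bdd}
The following are equivalent.
\begin{description}
\item[(i)] $G=iH-\frac12B$ with $H$ self-adjoint and $B\ge0$ bounded.
\item[(ii)] $\Delta_G$ and $\Delta_{G^*}$ are bounded.
\item[(iii)] $T$ is invertible and $\Delta_{G^*}$ is bounded.
\end{description}
\end{lema}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by (\ref{defect}). Assume (iii) and put $B=\Delta_{G^*}^*\Delta_{G^*}$. Then $G^*+\frac12B$ is skew-symmetric. It generates a group, being a bounded perturbation of a group generator. This group is unitary, and Stone's theorem gives (i).
\end{proof}

\subsection{Symmetric Fock Space and Quantum Stochastic Calculus}

We realize the Fock space over $L^2((0,t],\kk)$ as $\Gamma_t=\bigoplus_{n\ge0}L^2(\Sigma_n(t),\kk^{\ot n})$, where $\Sigma_n(t)=\{0<s_1<\dots<s_n\le t\}$, and we put $\Gamma=\Gamma_\infty$. The case $\kk=\{0\}$ is allowed. Concatenation gives $\Gamma_s\ot\Gamma_t=\Gamma_{s+t}$ and $\Gamma_s\ot\Gamma=\Gamma$. The shift $\sigma_s$ moves an operator on $\Gamma$ to the second factor of $\Gamma_s\ot\Gamma$.

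We write $\e(f)$ for exponential vectors, $\varpi(f)=\e(f)/\|\e(f)\|$ and $\Omega=\e(0)$. For $c\in\kk$ we put $c_t=1_{(0,t]}c$, which we also regard as a one-particle vector.

A \emph{Fock cocycle} is a strongly continuous family of unitaries $U_t\in\B(\h\ot\Gamma_t)$ with $U_{s+t}=U_s\sigma_s(U_t)$. Its increments are $U_{s,t}=\sigma_s(U_{t-s})$. Fix an orthonormal basis $\{d_j\}$ of $\kk$. We say that $U$ solves (\ref{qsde}) on $\D\subseteq\h$ if
\begin{equation}\label{weak}
\la u\,\e(f),(U_t-1)v\,\e(g)\ra=\sum_{\mu,\nu\ge0}\int_0^t\overline{f_\mu(s)}g_\nu(s)\la u\,\e(f),U_sL^\mu_\nu v\,\e(g)\ra\,ds
\end{equation}
for $u\in\h$, $v\in\D$ and step functions $f,g$ with values in the span of the basis. Here $f_0=1$ and $f_j=\la d_j,f\ra$.

\begin{dfn}\label{hpdef}
An HP flow is a Fock cocycle which solves (\ref{qsde}), for some basis and some closable coefficients, on a core for the generator of $U_t[\Omega,\Omega]$.
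\end{dfn}

Given $G$ and bounded operators $L:\h\to\h\ot\kk$, $M:\h\ot\kk\to\h$ and $W$ on $\h\ot\kk$, the equation with data $(G,L,M,W)$ is the one with coefficients
\[
L^0_0=G,\quad L^j_0=\la d_j|L,\quad L^0_j=M(\cdot\ot d_j),\quad L^i_j=W[d_i,d_j]-\delta_{ij}.
\]
We use two standard facts \cite{hp,krp,li1}. First, suppose that a Fock cocycle solves this equation on $\D(G)$. Then the stochastic integrals exist, and the quantum It\^o formula applied to $U_t^*U_t=1$ gives
\begin{equation}\label{struct}
\|Lv\|^2=-2\re\la v,Gv\ra,\qquad M=-L^*W,\qquad W^*W=1 .
\end{equation}
Second, if $G$ is bounded, (\ref{struct}) holds and $W$ is unitary, then the equation has a unique unitary solution, and this solution is a Fock cocycle.

\section{Unitary processes with stationary and independent increments}

Let $\{U_{s,t}:0\le s\le t<\infty\}$ be unitaries on $\h\ot\mathcal H$, let $\Omega\in\mathcal H$ be a unit vector, and write $U_t=U_{0,t}$. For an interval $I$, let $\mathcal N_I$ be the unital $*$-algebra generated by the $U_{a,b}(u,v)$ with $[a,b]\subseteq I$. Put $\mathcal N=\mathcal N_{[0,\infty)}$.

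\medskip\noindent{\bf Assumption A}
\begin{description}
\item[A1 (Evolution)] $U_{r,s}U_{s,t}=U_{r,t}$.
\item[A2 (Independence)] If $x\in\mathcal N_{[0,s]}$ and $y\in\mathcal N_{[s,\infty)}$, then $xy=yx$ and $\la\Omega,xy\Omega\ra=\la\Omega,x\Omega\ra\la\Omega,y\Omega\ra$.
\item[A3 (Stationarity)] The joint $*$-moments of the $U_{a,b}(u,v)$ in the state $\Omega$ are invariant under time translation.
\item[Assumption B$'$ (Weak continuity)] $T_t:=U_t[\Omega,\Omega]\to1$ weakly as $t\to0$.
\item[Assumption D$'$ (Minimality)] $\mathcal N\Omega$ is dense in $\mathcal H$.
\end{description}

A \emph{process} is a family satisfying A and B$'$. It is \emph{minimal} if D$'$ holds. Then $T$ is a contraction semigroup, the \emph{expectation semigroup}. Two processes on $\h$ are \emph{equivalent} if there is a unitary $\Xi:\mathcal H\to\mathcal H'$ with $\Xi\Omega=\Omega'$ and $U_{s,t}=\Xi^*U'_{s,t}\Xi$.

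\begin{rmrk}\rm
In \cite{sss}, A2 and A3 are stated for time-ordered products only. The two versions agree: cut all intervals at all endpoints by the strongly convergent expansion $U_{a,c}(u,v)=\sum_jU_{a,b}(u,e_j)U_{b,c}(e_j,v)$, and reorder the commuting factors. The minimality assumption of \cite{sss} implies D$'$. The remaining hypotheses there, which we do not make, are {\bf B}: $\|T_t-1\|\to0$, and the Gaussian condition {\bf C}: for all $u_i,v_i\in\h$ and each choice of $U_t^{(i)}\in\{U_t,U_t^*\}$,
\[
\Big\la\Omega,\prod_{i=1}^3(U_t^{(i)}-1)(u_i,v_i)\,\Omega\Big\ra=o(t).
\]
\end{rmrk}

\section{Filtration}

\begin{dfn}
A noise is a family of Hilbert spaces $E=(E_t)_{t\ge0}$, with $E_0=\mathbb C$, together with associative unitary identifications $E_s\ot E_t=E_{s+t}$ and unit vectors $\Omega=\Omega_t\in E_t$ such that $\Omega_s\ot\Omega_t=\Omega_{s+t}$.
\end{dfn}

Subnoises are required to contain the vacuum $\Omega$. Let $E_\infty$ be the inductive limit of the $E_t$ under $\xi\mapsto\xi\ot\Omega$, so that $E_t\ot E_\infty=E_\infty$. The noise is \emph{continuous} if the isometries $S_t\xi=\Omega_t\ot\xi$ are strongly continuous on $E_\infty$. Reversing the order of the factors gives the opposite noise $E^\op$. A \emph{Fock noise} is one isomorphic to some $(\Gamma_t)$. By time reflection its opposite is again Fock.

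For $I=(a,b]$, let $Q_I$ be the projection onto the vectors whose factor over $I$ is the vacuum. We say that $I$ is \emph{excited} on the range of $1-Q_I$.

\begin{dfn}
A cocycle on $\h$ from a noise $F$ to a noise $E$ is a family of isometries $C_t:F_t\ot\h\to\h\ot E_t$ such that $C_{s+t}=(C_s\ot1)(1\ot C_t)$ and the semigroup $T_t=\la\Omega|C_t(\Omega\ot\cdot)$ is strongly continuous. A column is a cocycle from the trivial noise. The vacuum column of $C$ is $V_t=C_t(\Omega\ot\cdot)$.
\end{dfn}

Consider isometries $D_t:\h\ot E_t\to F_t\ot\h$ with $D_{s+t}=(1\ot D_t)(D_s\ot1)$ and strongly continuous expectation. Reading tensor products backwards, we regard them as a cocycle from $E^\op$ to $F^\op$. In particular a unitary cocycle $C$ has a \emph{dual} $C^*$, with expectation semigroup $T^*$.

A unitary cocycle from $E$ to itself defines a process on $\h\ot E_\infty$, in which $U_{s,t}$ acts as $C_{t-s}$ on $\h$ and on the factor over $(s,t]$. Restriction to $\overline{\mathcal N\Omega}$ gives its \emph{minimal part}.

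\begin{lema}\label{noise}
Every minimal process comes from a unitary cocycle over the noise $E_t=\overline{\mathcal N_{[0,t]}\Omega}$, with $E_\infty=\mathcal H$. This noise is continuous, and $U_{s,t}$ is strongly continuous in $(s,t)$.
\end{lema}
\begin{proof}
By A3, translating all times by $s$ defines an isometry $S_s$ of $\mathcal H$. By A2, the map $x\Omega\ot\eta\mapsto xS_s\eta$, for $x\in\mathcal N_{[0,s]}$, is an isometry $E_s\ot\mathcal H\to\mathcal H$. Its range contains $\Omega$ and is invariant under $\mathcal N_{[0,s]}$ and $\mathcal N_{[s,\infty)}$, hence under $\mathcal N$ by A1. So it is unitary. For the same reason it maps $E_s\ot E_t$ onto $E_{s+t}$. Under it $\mathcal N_{[0,s]}$ acts on the first factor, and $U_{s+a,s+b}(u,v)$ acts as $U_{a,b}(u,v)$ on the second. This proves the first assertion.

A monotone family of projections on a separable space is strongly continuous off a countable set. If $s$ is a continuity point of $s\mapsto Q_{(s,r]}$, then $Q_{(s-\delta,s]}\to1$ on $E_s$ as $\delta\to0$. Since $E_r=E_{r-s}\ot E_s$, we get $Q_{(r-\delta,r]}\to1$. In the same way $s\mapsto Q_{(0,s]}$ gives $Q_{(0,\delta]}\to1$, and hence $Q_{(r,r+\delta]}\to1$.

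If $\xi$ is the vacuum over $(a,b]$, then
\[
\|(U_{a,b}-1)v\ot\xi\|^2=2\re\la v,(1-T_{b-a})v\ra\,\|\xi\|^2 .
\]
Hence $U_{a,b}\to1$ strongly as $a,b\to r$. So $U_{s,t}=U_s^*U_t$ and its adjoint are strongly continuous, and $S_sx\Omega$ is continuous in $s$ for $x\in\mathcal N$.
\end{proof}

The noise of a minimal part is a subnoise of the original noise. Likewise, an equivalence with a Fock cocycle embeds the noise of a minimal process as a subnoise of $\Gamma$.

For a partition $\pi$ of $(0,t]$ into finitely many intervals, put $N_\pi=\sum_{I\in\pi}(1-Q_I)$. These operators commute and increase under refinement, so the strong limits
\[
P^n_t=\lim_\pi1_{\{N_\pi=n\}}
\]
exist. The \emph{finite part} of $E$ is $E^\fin_t=\bigoplus_nP^n_tE_t$. In a Fock noise $P^n_t$ is the $n$-particle projection, so $\Gamma^\fin=\Gamma$. All these operators restrict to the corresponding operators of any subnoise. The next lemma is known in the language of product systems \cite{lie,blm}.

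\begin{lema}\label{finite}
The finite part of a continuous noise is a Fock subnoise.
\end{lema}
\begin{proof}
Partitions containing the point $s$ are cofinal, so $P^n_{s+t}=\sum_iP^i_s\ot P^{n-i}_t$, and $E^\fin$ is a subnoise. The spaces $K_t=P^1_tE_t$ satisfy $K_{s+t}=K_s\oplus S_sK_t$. So on $K=\overline{\bigcup_tK_t}$ the $S_s$ form a strongly continuous semigroup of isometries with $\bigcap_sS_sK=\{0\}$. By Cooper's theorem \cite{co}, such a semigroup is the right shift on some $L^2(\mathbb R_+,\kk)$. Then $K_t=L^2((0,t],\kk)$.

The range of $P^n_t1_{\{N_\pi=n\}}$ is the direct sum, over intervals $I_1<\dots<I_n$ of $\pi$, of the spaces $L^2(I_1,\kk)\ot\dots\ot L^2(I_n,\kk)$, with the vacuum elsewhere. This identifies it with a subspace of $L^2(\Sigma_n(t),\kk^{\ot n})$. The identifications are consistent with refinement and with concatenation. As $\pi$ varies, they exhaust dense subspaces on both sides.
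\end{proof}

\begin{xmpl}\rm
Every continuous noise $E$ is the noise of a minimal process. Take $\h=E_1$ and let $C_t$ be the identification $E_t\ot E_1=E_1\ot E_t$. This is a unitary cocycle with $\la u,T_tv\ra=\la u,S_tv\ra$. It is minimal because $C_1(\Omega\ot v)=\Omega\ot v$. There are continuous noises which are not Fock \cite{tv}, so weak continuity alone is not enough.
\end{xmpl}

\section{Expectation semigroups and the Fock property}

We call a column $V$ \emph{tame} if, for some $n$ and some $t_0>0$,
\[
a_n:=\sup_{t\le t_0}\,\sup_\pi\|1_{\{N_\pi\ge n\}}V_t\|<1 .
\]

\begin{lema}\label{tame}
Let $C$ be a cocycle from a Fock noise to a noise $E$, with tame vacuum column. Then $C_t$ takes values in $\h\ot E_t^\fin$.
\end{lema}
\begin{proof}
First let $V$ be any tame column. Fix $t\le t_0$ and a partition $0=s_0<s_1<\dots<s_r=t$. Split $1_{\{N_\pi\ge n\}}V_tv$ according to which interval $(s_{j-1},s_j]$ is the $n$-th excited one, counted from the right. This condition involves only the factor over $(s_{j-1},t]$. So by the cocycle identity the $j$-th piece is $(V_{s_{j-1}}\ot1)\zeta_j$, where $\zeta_j\in\h\ot E_{t-s_{j-1}}$ and $\sum_j\|\zeta_j\|^2\le a_n^2\|v\|^2$.

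On this piece, $N_\pi\ge n+m$ means that at least $m$ of the first $j-1$ intervals are excited. The pieces remain orthogonal when this condition is imposed. Hence $a_{n+m}\le a_na_m$, and so $a_m\to0$. Thus $V_t\h\subseteq\h\ot E^\fin_t$ for $t\le t_0$, and by the cocycle identity for all $t$.

Now let $V$ be the vacuum column of $C$. For $d\in\kk$, the operators $V^d_t=C_t(\varpi(d_t)\ot\cdot)$ form a column, and
\[
\|V^d_t-V_t\|\le\|\varpi(d_t)-\Omega\|\to0\qquad(t\to0).
\]
So $V^d$ is tame, with a smaller $t_0$. For a step function $f$ on $(0,t]$, the operator $C_t(\varpi(f)\ot\cdot)$ is a composition of operators $V^d_s$. Since these $\varpi(f)$ are total, the lemma follows.
\end{proof}

\begin{thm}\label{fock}
Let $U$ be a minimal process such that the vacuum columns of $U$ and of its dual are tame. Then $U$ is equivalent to a Fock cocycle. This is the case whenever $T$ is invertible.
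\end{thm}
\begin{proof}
By Lemmas \ref{noise} and \ref{finite}, the finite part $E^\fin$ of the noise of $U$ is Fock. Apply Lemma \ref{tame} to the restrictions of $U$ and of its dual to this subnoise. It shows that $\h\ot E^\fin_t$ reduces $U_t$. So $E^\fin_\infty$ is invariant under $\mathcal N$, and minimality gives $E=E^\fin$.

Finally, $\|1_{\{N_\pi\ge1\}}V_tv\|^2=\|v\|^2-\|T_tv\|^2$. Hence the vacuum column is tame if $T$ is bounded below, and that of the dual is tame if $T^*$ is.
\end{proof}

\section{The Hudson-Parthasarathy equation}

\begin{thm}\label{hpthm}
Let $U$ be a minimal process with $G=iH-\frac12B$, where $H$ is self-adjoint and $B\ge0$ is bounded. Then there are a Hilbert space $\kk$, an operator $L\in\B(\h,\h\ot\kk)$ with $L^*L=B$, and a unitary $W$ on $\h\ot\kk$, such that $U$ is equivalent to the unique Fock cocycle solving (\ref{qsde}) on $\D(H)$ with data $(G,L,-L^*W,W)$.
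\end{thm}
\begin{proof}
By Lemma \ref{bdd} and Theorem \ref{fock} we may assume that $U$ is a Fock cocycle. Write $Q=Q_{(0,t]}$ and $b=\|B\|$. Applying (\ref{defect}) to $T$ and $T^*$, we get
\begin{equation}\label{root}
\|(1-Q)U_tQ\|\le\sqrt{bt},\qquad\|QU_t(1-Q)\|\le\sqrt{bt}.
\end{equation}
Let $\iota_t:\kk\to\Gamma_t$ be the isometry $c\mapsto t^{-1/2}c_t$, and put
\[
L_t=t^{-1/2}\iota_t^*U_t(\cdot\ot\Omega),\qquad M_t=t^{-1/2}\la\Omega|U_t\iota_t,\qquad W_t=\iota_t^*U_t\iota_t .
\]
These families are bounded, by (\ref{root}). Let $(L,M,W)$ be a weak limit point as $t\to0$.

We have $\e(c_t)=\Omega+c_t+O(t)$, with remainder orthogonal to $\Omega$. So by (\ref{root}) the semigroups $T_t^{c,d}=U_t[\e(c_t),\e(d_t)]$ satisfy, in norm,
\[
T^{c,d}_t=T_t+t\big(\la c|L_t+M_t(\cdot\ot d)+W_t[c,d]\big)+O(t^{3/2}).
\]
In particular they are strongly continuous. Put $K=\la c|L+M(\cdot\ot d)+W[c,d]$. For $v\in\D(G)$, the quotients $t^{-1}(T^{c,d}_tv-v)$ converge weakly along a sequence to $(G+K)v$. Pairing with the domain of the adjoint generator shows that the generator $G^{c,d}$ of $T^{c,d}$ extends $G+K$. As $G+K$ is itself a generator, $G^{c,d}=G+K$. This determines $(L,M,W)$, so the weak limits exist as $t\to0$.

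Let $f,g$ be step functions and $X_t=U_t[\e(f),\e(g)]$. If $(f,g)=(c,d)$ on $(t,t+r]$, then $X_{t+r}=e^{-r\la c,d\ra}X_tT^{c,d}_r$. So on such an interval
\[
\frac{d}{dt}X_tv=X_t\big(G^{c,d}-\la c,d\ra\big)v,\qquad v\in\D(G).
\]
This is (\ref{weak}) with data $(G,L,M,W)$. Because $G^{c,d}$ is a generator, this differential equation determines $X$, which gives uniqueness. Now (\ref{struct}) yields $L^*L=B$, $M=-L^*W$ and $W^*W=1$. The dual cocycle satisfies the same hypotheses and has $W^*$ in place of $W$. Hence $WW^*=1$.
\end{proof}

\begin{coro}\label{gauss}
Assume A, C and D$'$. Then B holds, and $U$ is equivalent to an HP flow with bounded coefficients and $W=1$.
\end{coro}
\begin{proof}
For $v\in\h$ put $Y_t=(2-U_t-U_t^*)(v,v)\ge0$. By C and Jensen's inequality,
\[
\|(1-T_t)v\|^6\le\|(U_t-1)v\ot\Omega\|^6=\la\Omega,Y_t\Omega\ra^3\le\la\Omega,Y_t^3\Omega\ra=o(t).
\]
Uniform boundedness gives $\|1-T_t\|=O(t^{1/6})$. So $G$ is bounded and Theorem \ref{hpthm} applies.

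The vectors $x_t=t^{-1/2}(1-Q)U_tv\ot\Omega$ satisfy $\|x_t\|\to\|Lv\|$ and $\la\iota_tLv,x_t\ra\to\|Lv\|^2$. Hence $x_t-\iota_tLv\to0$. With $\eta(u,v)=\la u|Lv$, this gives
\[
(U_t-1)(u,v)\Omega=\eta(u,v)_t+o(\sqrt t).
\]
Condition C now implies $\la u\ot\eta,(W-1)v\ot\eta'\ra=0$ for all $\eta,\eta'$ in the closed span $\kk_0$ of the vectors $\eta(\cdot,\cdot)$. So $W=1$ on $\h\ot\kk_0$.

The compression of $U_t$ to the Fock space over $L^2(\mathbb R_+,\kk_0)$ solves the equation with data $(G,L,-L^*,1)$. It is therefore unitary, so this Fock space reduces $U_t$. By minimality $\kk=\kk_0$.
\end{proof}

\section{Processes with a prescribed expectation semigroup}

\subsection{Columns}

\begin{lema}\label{davies}
Let $G$ generate a contraction semigroup $T$, and let $\h_0\subseteq\h$ be finite dimensional. Let $L:\D(G)\to\h_0\ot\kk$ be linear with $\|Lv\|=\|\Delta_Gv\|$. Then there is a tame column $V$ into $\Gamma$, with expectation semigroup $T$, such that
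\begin{equation}\label{expand}
V_tv=T_tv\ot\Omega+1_{(0,t]}Lv+o(\sqrt t),\qquad v\in\D(G).
\end{equation}
\end{lema}
\begin{proof}
By (\ref{defect}), $(\Phi_tv)(s)=LT_{t-s}v$ extends to an operator $\h\to L^2((0,t],\h_0\ot\kk)$ with $\Phi_t^*\Phi_t=1-T_t^*T_t$. Define the $n$-particle components of $V$ by $V^0_t=T_t$ and
\[
(V_t^{n+1}v)(\,\cdot\,,s)=(V^n_s\ot1_\kk)(\Phi_tv)(s),
\]
where $s$ is the last time variable. By induction these are strongly continuous in $t$. Distinguishing whether the last time exceeds $s$ or not, we also get $V^n_{s+t}=\sum_i(V^i_s\ot1)V^{n-i}_t$.

The operators $A_n(t)=1-\sum_{i\le n}(V^i_t)^*V^i_t$ satisfy $A_0(t)=\Phi_t^*\Phi_t$ and
\[
\la v,A_{n+1}(t)v\ra=\int_0^t\la\Phi_tv(s),(A_n(s)\ot1)\Phi_tv(s)\ra\,ds .
\]
Let $\epsilon(t)$ be the norm of the compression of $A_0(t)$ to $\h_0$. It decreases to $0$ as $t\to0$. By induction, $0\le A_n(t)\le\epsilon(t)^nA_0(t)$. So $V_t=\bigoplus_nV^n_t$ is an isometry for small $t$, and hence for all $t$. It is tame because $\|1_{\{N_\pi\ge2\}}V_t\|^2\le\epsilon(t)$.

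For $v\in\D(G)$, we have $(V^1_tv)(s)=T_sLT_{t-s}v\to Lv$ uniformly as $t\to0$. Also $\|v\|^2-\|T_tv\|^2=t\|Lv\|^2+o(t)$. Together these give (\ref{expand}).
\end{proof}

Such an $L$ exists for every $T$: take $Lv=\psi\ot\Delta_Gv$ with a unit vector $\psi$. It remains to extend columns to unitary cocycles.

\subsection{Killed flows and restarting}

A \emph{killed flow} on a Hilbert space $\fa$ is a semigroup $\alpha_t=j_t\ot\id$ on $\B(\fa\ot\Gamma)$, where the $j_t:\B(\fa)\to\B(\fa\ot\Gamma_t)$ are normal $*$-homomorphisms and $\alpha_t(X)\to X$ strongly as $t\to0$. Here $\Gamma_t\ot\Gamma$ is identified with $\Gamma$. The predual semigroup is then strongly continuous. As $\alpha_t$ is a $*$-homomorphism, $t\mapsto\alpha_t(X)$ is strongly continuous.

A cocycle $C$ into $\Gamma$ defines a killed flow by $j_t(X)=C_t(1\ot X)C_t^*$. To see continuity at $0$, let $V$ be the vacuum column and put $\mathbf V_t=V_t\ot1_\Gamma$. Then $\alpha_t(X)\mathbf V_t=\mathbf V_tX$, and $\mathbf V_t\to1$ strongly.

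The \emph{lifetime} of $\alpha$ is the spectral measure $\tau$ on $(0,\infty]$ with $\tau((t,\infty])=\alpha_t(1)$. It has no finite atoms, $\tau((0,t])$ acts on $\fa\ot\Gamma_t$, and $\alpha_s(\tau(I))=\tau(s+I)$. We put
\[
\mu_{a,f}(I)=\|\tau(I)\,a\ot\varpi(f)\|^2,\qquad f^s=f(s+\cdot).
\]

\begin{lema}\label{stop}
Let $s\mapsto Y_s\in\B(\fb\ot\Gamma)$ be $*$-strongly continuous on $[0,t]$. On $\fa\ot\fb\ot\Gamma$, the sums $\sum_i\tau((s_{i-1},s_i])\sigma_{s_i}(Y_{s_i})$ converge strongly as the mesh tends to $0$. The limit $\int_0^t\tau(ds)\sigma_s(Y_s)$ is a $*$-homomorphism in $Y$, and
\begin{equation}\label{norm}
\Big\|\int_0^t\tau(ds)\sigma_s(Y_s)\,a\ot b\ot\varpi(f)\Big\|^2=\int_0^t\|Y_s\,b\ot\varpi(f^s)\|^2\mu_{a,f}(ds).
\end{equation}
\end{lema}
\begin{proof}
The two factors of each term commute, so each sum is a $*$-homomorphism in $Y$. Compare a partition with a refinement. For an interval $I$ of the refinement, let $s'$ be its right endpoint, and let $s\ge s'$ be that of the coarse interval containing it. The difference of the two sums, applied to $a\ot b\ot\varpi(f)$, has squared norm
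\[
\sum_I\mu_{a,f}(I)\,\big\|\big(Y_{s'}-\sigma_{s-s'}(Y_s)\big)\,b\ot\varpi(f^{s'})\big\|^2 .
\]
The second factor is jointly continuous in $(s',s)$ and vanishes for $s=s'$. This proves convergence. The same factorization gives (\ref{norm}).
\end{proof}

Let $\fm$ be a Hilbert space with a fixed identification $\fm=\fa\ot\fm$. We think of $\fm$ as a stack of copies of $\fa$. When the flow on the top copy dies, it is restarted on the next copy. Define maps on $\B(\fm\ot\Gamma)$ by
\begin{equation}\label{rec}
\alpha^{(0)}_t=\alpha_t\ot\id_\fm,\qquad\alpha_t^{(n+1)}(X)=\int_0^t\tau(ds)\,\sigma_s\big(\alpha^{(n)}_{t-s}(X)\big).
\end{equation}
The integral is taken with $\fb=\fm$, the second factor of $\fa\ot\fm$.

\begin{lema}\label{restart}
{\bf(i)} The projections $\alpha_t^{(n)}(1)$, $n\ge0$, are mutually orthogonal, and
\begin{equation}\label{conv}
\alpha^{(n)}_{s+t}=\sum_{i=0}^n\alpha^{(i)}_s\alpha_t^{(n-i)} .
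\end{equation}
The sum $\widehat\alpha_t=\sum_n\alpha^{(n)}_t$ is a killed flow on $\fm$.

\noindent{\bf(ii)} Let $\fm$ be the infinite tensor product of copies of $\fa$, stabilized along $\Psi=\psi\ot\psi\ot\cdots$ for a unit vector $\psi$. Then $\widehat\alpha$ is unital.
\end{lema}
\begin{proof}
(i) By induction, each $\alpha_t^{(n)}$ is a $*$-homomorphism of the form $j^{(n)}_t\ot\id$. By (\ref{norm}) it is normal. It is strongly continuous in $t$, by (\ref{norm}) and the absence of atoms, so (\ref{rec}) makes sense at each step. The projection $\alpha^{(0)}_t(1)=\tau((t,\infty])$ is orthogonal to every integral over $(0,t]$. The other orthogonality relations follow by induction from Lemma \ref{stop}.

To prove (\ref{conv}) for $n+1$, split the integral defining $\alpha^{(n+1)}_{s+t}$ at $s$. By induction, the part over $(0,s]$ is $\sum_{i\le n}\alpha_s^{(i+1)}\alpha_t^{(n-i)}$. The other part is $\alpha^{(0)}_s\alpha_t^{(n+1)}$, because
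\[
\alpha_s^{(0)}\big(\tau(I)\sigma_r(Y)\big)=\tau(s+I)\sigma_{s+r}(Y),\qquad Y\in\B(\fb\ot\Gamma).
\]
So $\widehat\alpha$ is a semigroup. It is continuous at $0$ because $\alpha^{(0)}$ is.

(ii) The projections $q^n_t=1-\sum_{i<n}\alpha_t^{(i)}(1)$ satisfy $q_t^{n+1}=\int_0^t\tau(ds)\sigma_s(q^n_{t-s})$. Put $\kappa_t(a)=\sup\{\mu_{a,g}((0,t]):\|g\|_\infty\le1\}$. Take unit vectors $a_i$, equal to $\psi$ for large $i$, and $\|f\|_\infty\le1$. Then (\ref{norm}) gives
\begin{equation}\label{kappa}
\|q^n_t\,(a_0\ot a_1\ot\cdots)\ot\varpi(f)\|^2\le\prod_{i<n}\kappa_t(a_i).
\end{equation}
Moreover,
\[
\kappa_t(\psi)^{1/2}\le\mu_{\psi,0}((0,t])^{1/2}+\sup_{\|g\|_\infty\le1}\|\varpi(1_{(0,t]}g)-\Omega\|\to0\qquad(t\to0).
\]
The vectors in (\ref{kappa}) are total. So $q^n_t\to0$ strongly whenever $\kappa_t(\psi)<1$. Thus $\widehat\alpha_t(1)=1$ for small $t$, and hence for all $t$.
\end{proof}

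\begin{lema}\label{arv}
Let $\beta_t=j_t\ot\id$ be a unital flow on $\fn$. Let $V$ be a column on $\fn$ into $\Gamma$ with $\beta_t(X)\mathbf V_t=\mathbf V_tX$. Then $\beta$ is the flow of a unitary cocycle $C$ from a continuous noise $F$ to $\Gamma$, with vacuum column $V$. For $b\le t$, conjugation by $C_t$ takes the projection $Q_{(a,b]}$ of $F$ to $\beta_a(\mathbf V_{b-a}\mathbf V_{b-a}^*)$.
\end{lema}
\begin{proof}
Following \cite{ar}, let
\[
F_t=\{x\in\B(\fn,\fn\ot\Gamma_t):j_t(X)x=xX\text{ for all }X\},\qquad\la x,y\ra1=x^*y .
\]
Since $j_t$ is normal and unital, $C_t(x\ot v)=xv$ is unitary and implements $j_t$. The product $x\ot y\mapsto(x\ot1)y$ maps $F_s\ot F_t$ isometrically into $F_{s+t}$ and yields the cocycle identity. So it is onto.

Take $\Omega_t=V_t$. For $x\in F_t$ put $\mathbf x=x\ot1_\Gamma$. Then $\la x,S_sx\ra1=(\mathbf x\mathbf V_s)^*\mathbf V_s\mathbf x\to\mathbf x^*\mathbf x$ as $s\to0$, so $F$ is continuous. The last assertion follows from $C_sQ_{(0,s]}C_s^*=V_sV_s^*$ and the cocycle identity.
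\end{proof}

Restarts are visible in $F$ as excited intervals. To state this, take a partition with consecutive intervals $I_1,I_2,\dots$ of lengths $\delta_1,\delta_2,\dots$, and put
\[
p(n_1,\dots,n_i)=\alpha^{(n_1)}_{\delta_1}\cdots\alpha^{(n_i)}_{\delta_i}(1).
\]

\begin{lema}\label{count}
Let $\alpha$ be the flow of a column $V$. Let $\beta$ be a unital flow such that, after ampliation, $\beta_t(X)\alpha^{(n)}_t(1)=\alpha_t^{(n)}(X)$ for all $n$ and $t$. Let $C$ be given by Lemma \ref{arv}. Then on the image under $C_t^*$ of the range of $p(n_1,\dots,n_i)$, the interval $I_j$, $j\le i$, is vacuum if $n_j=0$ and excited otherwise.
\end{lema}
\begin{proof}
Here $\mathbf V_t\mathbf V_t^*=\alpha_t^{(0)}(1)$. So $Q_{I_j}$ corresponds to $\beta_{\delta_1}\cdots\beta_{\delta_{j-1}}(\alpha^{(0)}_{\delta_j}(1))$. Multiply this by $p(n_1,\dots,n_i)$, and use $\beta_s(X)\alpha_s^{(n)}(X')=\alpha^{(n)}_s(XX')$ repeatedly. The result is $p(n_1,\dots,n_i)$ if $n_j=0$, and $0$ otherwise.
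\end{proof}

\subsection{Completion to a unitary process}

\begin{lema}\label{inverse}
Let $C$ be a cocycle on $\h$ from a noise $F$ to a Fock noise $\Gamma$. Then there are a continuous noise $F'\supseteq F$ and a cocycle $D_t:\h\ot\Gamma_t\to F'_t\ot\h$ such that $D_tC_t$ is the inclusion of $F_t\ot\h$. If $F$ is trivial, the vacuum column of $D$ is tame.
\end{lema}
\begin{proof}
Let $\alpha$ be the flow of $C$. Let $\beta=\widehat\alpha$ be the unital flow of Lemma \ref{restart}(ii), on $\fm=\h\ot\fm$. Lemma \ref{arv} gives a unitary cocycle $\widehat C$ on $\fm$ from a continuous noise $F'$ to $\Gamma$. For $x\in F_t$, the operator $C_t(x\ot\cdot)\ot1_\fm$ belongs to $F'_t$. This embeds $F$ in $F'$, and $\widehat C$ extends $C\ot1_\fm$.

Let $e$ be the projection of $\fm$ onto $\h\ot\Psi$. We claim that $\alpha_t^{(n)}(1-e)e=0$ for all $n$. For $n=0$ this holds because $\alpha^{(0)}_t(1-e)=\alpha_t(1)(1-e)$. The inductive step follows from (\ref{norm}), because $\Psi=\psi\ot\Psi$ lies in the range of $e$.

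Hence $\widehat C_t^*$ maps $(\h\ot\Psi)\ot\Gamma_t$ into $F'_t\ot(\h\ot\Psi)$. This restriction is the required $D_t$. Its expectation semigroup is the adjoint of that of $C$.

Suppose that $F$ is trivial. By (\ref{conv}) and Lemma \ref{count}, $N_\pi\le1$ on the image of the range of $1-q_t^2$. So (\ref{kappa}) gives $\|1_{\{N_\pi\ge2\}}D_t(v\ot\Omega)\|^2\le\kappa_t(\psi)\|v\|^2$, which proves tameness.
\end{proof}

\begin{lema}\label{equal}
Let $C$ be a unitary cocycle from $F$ to $E$. Then there is a unitary cocycle $U$ from a noise containing $F$ and $E$ to itself, such that $U$ and its dual have the same vacuum columns as $C$ and its dual.
\end{lema}
\begin{proof}
Take the infinite tensor product, stabilized along the vacua, of copies of $F$ in the slots $n\le0$ and copies of $E$ in the slots $n\ge1$. Let $U_t$ apply $C_t$ to $\h$ and slot $0$, put the output in slot $1$, and move every other slot $n$ to $n+1$. Embed $F$ as slot $0$ and $E$ as slot $1$.
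\end{proof}

\begin{pro}\label{exist}
Let $V$ be a tame column into a Fock noise $\Gamma$. Then there is a minimal process $U$, equivalent to a Fock cocycle, with $U_t(v\ot\Omega)=V_tv$. Here $\Gamma$ and the noise of $U$ are subnoises of a common noise.
\end{pro}
\begin{proof}
Put $F^0=\mathbb C$, $F^1=\Gamma$ and $C^0=V$. We construct Fock noises $F^{n+2}\supseteq F^n$ and cocycles $C^n$ from $F^n$ to $F^{n+1}$, taken between the opposite noises for odd $n$, such that $C_t^{n+1}C^n_t$ is the inclusion.

Given $C^n$, Lemma \ref{inverse} provides $C^{n+1}$ and a continuous noise $F^{n+2}$. For $n=0$ the vacuum column of $C^{n+1}$ is tame by that lemma. For $n\ge1$, on the domain of $C^{n-1}$ we have
\[
C^{n+1}=C^{n+1}C^nC^{n-1}=C^{n-1}.
\]
So $C^{n+1}$ extends $C^{n-1}$ and has the same tame vacuum column. By Lemmas \ref{tame} and \ref{finite}, we may replace $F^{n+2}$ by its finite part. This is Fock and contains $F^n$, which completes the inductive step.

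The even $C^n$ define an isometric cocycle from $\overline{\bigcup F^{2n}}$ to $\overline{\bigcup F^{2n+1}}$, and the odd ones define its inverse. So it is unitary. Apply Lemma \ref{equal} and pass to the minimal part. Both vacuum columns are tame, so Theorem \ref{fock} applies.
\end{proof}

\section{Necessity of the conditions}

\begin{pro}\label{nothp}
Suppose that the generator $G$ of $T$ is not of the form in Lemma \ref{bdd}(i). Then there is a minimal process with expectation semigroup $T$ which is equivalent to a Fock cocycle but to no HP flow.
\end{pro}
\begin{proof}
By Lemma \ref{bdd} we can choose $G'\in\{G,G^*\}$ with unbounded defect map $\Delta$. By uniform boundedness there is a unit vector $w\in\kk_{G'}$ such that $\ell(u)=\la w,\Delta u\ra$ is an unbounded functional on $\D(G')$. It is continuous in the graph norm, so it is unbounded on every core. Take orthonormal $\chi,\psi\in\h$ and put
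\[
Lu=\ell(u)\,\chi\ot w+\psi\ot(\Delta u-\ell(u)w).
\]
Let $V$ be the column of Lemma \ref{davies}. Let $U$ be the process of Proposition \ref{exist} if $G'=G$, and its dual otherwise. In both cases $U$ is minimal, has expectation semigroup $T$, and is equivalent to a Fock cocycle. Let $E$ be its noise.

Call $v\in\h$ \emph{admissible} if $\la v,\psi\ra=0$ and $\la v,\chi\ra=1$. Every dense subspace contains an admissible vector. For such $v$ and for $u\in\D(G')$, (\ref{expand}) gives
\begin{equation}\label{adm}
\la v|V_tu=\la v,e^{tG'}u\ra\Omega+\ell(u)w_t+o(\sqrt t).
\end{equation}
The left side lies in $E_t$, so the distance from $w_t$ to $E_t$ is $o(\sqrt t)$. The family $w_t$ is additive, that is, $w_{s+t}=w_s\ot\Omega+\Omega\ot w_t$. Hence the squared distance is additive in $t$, and it must vanish. Thus $w_t\in E_t$.

Suppose that $\Xi$ is an equivalence of $U$ with an HP flow, with basis $\{d_j\}$ and core $\D$. The vectors $\Xi w_t$ form an additive family in Fock space. So they are one-particle vectors, given by a translation invariant function. Thus $\Xi w_t=w'_t$ for a unit vector $w'\in\kk$. Choose $d=d_j$ with $\lambda=\la d,w'\ra\ne0$. By (\ref{adm}),
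\begin{equation}\label{lim}
\lim_{t\to0}t^{-1}\la v\ot(\e(d_t)-\Omega),\Xi V_tu\ra=\lambda\ell(u).
\end{equation}

If $G'=G$, then $V_tu=U_t(u\ot\Omega)$. By (\ref{weak}) the limit equals $\la v,L^j_0u\ra$ for $u\in\D$. Since $L^j_0$ is closable, we can take an admissible $v$ in the domain of its adjoint. Then $\ell$ is bounded on $\D$, a contradiction.

If $G'=G^*$, then $V_tu=U_t^*(u\ot\Omega)$. Take an admissible $v\in\D$. By (\ref{weak}) the limit in (\ref{lim}) equals $\la L^0_jv,u\ra$, so $\ell$ is again bounded.
\end{proof}

\begin{pro}\label{notfock}
If $T$ is not invertible, there is a minimal process with expectation semigroup $T\ot1_{\ell^2}$ which is not equivalent to a Fock cocycle.
\end{pro}
\begin{proof}
Passing to duals if necessary, we may assume that $T^*$ is not bounded below. Choose unit vectors $\psi_n\in\h$, $n\in\mathbb Z$, with
\[
\|T^*_{2^{-n}}\psi_n\|^2\le2^{-n}\qquad(n\ge1).
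\]
Let $\fm_n$ be the infinite tensor product of copies of $\h$, stabilized along $\Psi_n=\psi_n\ot\psi_{n+1}\ot\cdots$. Since $\fm_n=\h\ot\fm_{n+1}$, the space $\fm=\bigoplus_{n\in\mathbb Z}\fm_n$ satisfies $\fm=\h\ot\fm$.

Let $V$ be a column from Lemma \ref{davies} with expectation semigroup $T$, and let $\alpha$ be its flow. Lemma \ref{restart}(i) gives maps $\alpha^{(n)}$ and a killed flow $\widehat\alpha$ on $\fm$. Applying Lemma \ref{restart}(ii) to $\widehat\alpha$, we get a unital flow $\beta$ on a space
\[
\fn=\fm\ot\fn=\h\ot\fm\ot\fn .
\]
It satisfies the hypothesis of Lemma \ref{count}. Lemmas \ref{arv} and \ref{equal} now give a minimal process $U$ on $\fn$, with expectation semigroup $T\ot1$ and noise $E$. Fix a unit vector $y\in\fn$. It suffices to show that
\[
\xi=U_1^*\big((\Psi_1\ot y)\ot\Omega\big)\notin\fn\ot E_1^\fin .
\]

Let $\zeta_1,\zeta_2,\dots$ be independent random variables in $(0,\infty]$ with laws $\mu_{\psi_n,0}$, so that
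\[
\mathbb P(\zeta_n>t)=\|\mathbf V_t^*\psi_n\ot\Omega\|^2=\|T_t^*\psi_n\|^2 .
\]
Put $\theta_n=\zeta_1+\dots+\zeta_n$. With probability at least $c=\prod_{n\ge1}(1-2^{-n})>0$, all the $\theta_n$ are at most $1$.

We claim that
\begin{equation}\label{law}
\|p(n_1,\dots,n_i)\Psi_1\ot\Omega\|^2=\mathbb P(\text{$I_j$ contains exactly $n_j$ of the $\theta$'s, for all }j\le i).
\end{equation}
This is clear if all $n_j$ vanish. Otherwise let $n_l$ be the first nonzero entry. As in the proof of (\ref{conv}),
\[
p(n_1,\dots,n_i)=\int_{I_l}\tau(ds)\,\sigma_s\Big(\alpha^{(n_l-1)}_{t_l-s}\alpha^{(n_{l+1})}_{\delta_{l+1}}\cdots\alpha^{(n_i)}_{\delta_i}(1)\Big),
\]
where $t_l$ is the right endpoint of $I_l$. By (\ref{norm}), the left side of (\ref{law}) is the integral over $I_l$, against the law of $\zeta_1$, of the corresponding quantity for $\Psi_2$. The right side obeys the same recursion, by conditioning on $\zeta_1$. So (\ref{law}) follows by induction on $\sum_jn_j$, simultaneously for all partitions and all starting vectors $\Psi_k$.

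Fix $n$ and a partition $\pi$ of $(0,1]$. Consider the sequences $(n_1,\dots,n_i)$ of zeros and ones which have sum $n$ and end with a one. Their projections are mutually orthogonal, and by Lemma \ref{count} we have $N_\pi\ge n$ on each of them. Summing (\ref{law}) over these sequences gives
\[
\|1_{\{N_\pi\ge n\}}\xi\|^2\ge\mathbb P(\theta_n\le1,\text{ and no two of }\theta_1,\dots,\theta_{n+1}\text{ share an interval of }\pi).
\]
The $\zeta_k$ are strictly positive. So as the mesh tends to $0$, the right side tends to $\mathbb P(\theta_n\le1)\ge c$. Hence $\sum_{k<n}\|P^k_1\xi\|^2\le1-c$ for every $n$, and $\xi$ is not in the finite part.
\end{proof}

\section{Unitary Equivalence}

We can now collect the results.

\begin{thm}\label{main}
Let $T$ be a strongly continuous contraction semigroup on $\h$, with generator $G$.
\begin{description}
\item[(a)] Every minimal process with expectation semigroup $T$ is equivalent to an HP flow if and only if $G=iH-\frac12B$ with $H$ self-adjoint and $B\ge0$ bounded. In that case the flow is the unique unitary solution of (\ref{qsde}) with data
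\[
\big(iH-\tfrac12L^*L,\ L,\ -L^*W,\ W\big),
\]
for a bounded $L$ and a unitary $W$.
\item[(b)] Every minimal process whose expectation semigroup is a multiple $T\ot1$ of $T$ is equivalent to a Fock cocycle if and only if $T$ is invertible.
\item[(c)] There is a Fock cocycle on $\h$ with expectation semigroup $T$.
\end{description}
\end{thm}
\begin{proof}
Part (a) is Theorem \ref{hpthm} together with Proposition \ref{nothp}. Part (b) is Theorem \ref{fock} together with Proposition \ref{notfock}. Part (c) follows from Lemma \ref{davies} and Proposition \ref{exist}.
\end{proof}

\begin{rmrk}\rm
(i) The conditions in (a) and (b) are different. On $L^2(\mathbb R)$, let $T_t$ translate by $t$ and multiply by $\frac12$ whatever crosses the origin. This semigroup is invertible. Its defect map is unbounded, since $\inf_{\|v\|=1}\|T_tv\|=\frac12$ for all $t>0$.

(ii) Up to multiplicity, (a) remains true if Definition \ref{hpdef} is weakened to allow any dense domain and any coefficients. Indeed, the case $G'=G^*$ of Proposition \ref{nothp} uses neither closability nor the core property. If $\Delta_{G^*}$ is bounded and the condition in (a) fails, then $T$ is not invertible by Lemma \ref{bdd}, and (b) applies.

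(iii) Part (b) applies to $T$ itself when $T$ is unitarily equivalent to $T\ot1_{\ell^2}$. We have not decided whether every non-invertible $T$, for instance the left shift on $L^2(\mathbb R_+)$, admits a non-Fock process without any increase of multiplicity.
\end{rmrk}

\end{document}
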